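\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\rp}{{\BR P(2)}}
\newcommand{\cp}{{\BC P(2)}}
\newcommand{\A}{{\BR A}}
\newcommand{\CA}{{\BC A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Ar}{{\mathfrak A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\conj}{conj}

\begin{document}

\title{Higher Fiedler congruences for singular real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gilmer's congruence for nodal M-curves to congruences modulo arbitrarily high powers of two. There are versions for dividing $(M-2)$-curves and for curves with arbitrary real singular points.
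\end{abstract}

\maketitle

\section{Introduction}

By a nodal curve $\A$ we mean an irreducible real plane curve of degree $2k$ whose complexification $\CA$ is singular only at crossings of two real branches. So $\A$ consists of $c$ immersed circles, its components, with $\delta$ nodes. We assume that $\A$ is dividing, that is, $\CA\setminus\A$ has two components $\CA^\pm$, and we orient $\A$ as the boundary of $\CA^+$. If $h$ is the genus of $\CA^+$, then $c+\delta+2h=1+\binom{2k-1}{2}$. We speak of an M-curve if $h=0$, and of an $(M-2)$-curve if $h=1$. We call $\A$ two-sided if all its components are null-homotopic in $\rp$.

A simple curve is a union of disjoint oriented ovals. It has $p$ ovals surrounded by an even number of others, and $n$ remaining ovals. It has $\Pi^+$ nested pairs which are the oriented boundary of an annulus, and $\Pi^-$ other nested pairs. It is odd if every oval belongs to an odd number of nested pairs. It is even if $p+n$ is odd and every oval belongs to an even number of nested pairs. Gilmer's weak equivalence of immersed curves is generated by isotopy, type III moves, type II moves between oppositely directed strands, the creation of two curls on opposite sides of an arc, and the creation of an empty figure eight. Generalizing a congruence of Fiedler \cite{F1}, he proved \cite[Theorem 1.1]{G1} that a simple curve which is weakly equivalent to a nodal M-curve of degree $2k$ satisfies
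\begin{equation}\label{gil}
\begin{aligned}
\Pi^+-\Pi^--p&\equiv \tfrac{k^2}2\text{ or }\tfrac{k^2}2-2 \pmod 8&&\text{if it is odd and $k$ is even,}\\
\Pi^+-\Pi^--n&\equiv \tfrac{k^2-1}2 \pmod 8&&\text{if it is even and $k$ is odd.}
\end{aligned}
\end{equation}
We will remove the reference to a simple curve and raise the modulus.

Smoothing every node according to the orientation turns $\A$ into a simple curve $\hat A$. A region is a component of $\rp\setminus\A$. Let $B^+$ be the union of the regions which lie inside an odd number of ovals of $\hat A$, and $B^-$ the union of the others. Put $B=B^+$ for even $k$, and $B=B^-$ for odd $k$. At a node $x$, two opposite corners lie in regions $R_x,R'_x$ of $B$. Put $s_x=1$ if the smoothing joins these corners, and $s_x=-1$ otherwise. Let $\Lambda$ be the group of integer valued functions on the set of regions of $B$, and let $\one$ be the constant function $1$. Define a symmetric bilinear form $G$ on $\Lambda$ and an integer $\sigma$ by
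\begin{gather*}
G(u,u)=\sum_x\bigl(u(R_x)+s_xu(R'_x)\bigr)^2-4\sum_{R\subset B}\chi(R)\,u(R)^2,\\
\sigma=1-k^2+\delta-\chi(B).
\end{gather*}
Up to normalization, $G$ is the form which occurs in Viro's inequalities \cite{V1,Fi1,Fi2}. Let
\[
\Gamma=\sum_u e^{2\pi i\,G(u,u)/64},
\]
where $u$ runs over the functions with values in $\{1,5\}$. If $\Gamma\ne0$, define $\gamma$ modulo $8$ by $\Gamma=|\Gamma|e^{2\pi i\gamma/8}$.

For $r\ge1$, we say that $\A$ is \emph{$r$-proper} if the following hold.
\begin{itemize}
\item[(i)] Some $u\in\Lambda$ satisfies $u\equiv\one\pmod 4$ and $G(u,\cdot)\equiv0\pmod{2^{r+2}}$.
\item[(ii)] Every $w\in\Lambda$ with $G(w,\cdot)\equiv0\pmod 2$ is congruent modulo $2$ to some $w'$ with $G(w',\cdot)\equiv0\pmod{2^r}$ and $G(w',w')\equiv0\pmod{2^{r+1}}$.
\end{itemize}
For a nonsingular curve this just says that $2^r$ divides $\chi(R)$ for every $R\subset B$, and $r=1$ is the hypothesis of Fiedler's congruence. Finally choose $y\in\Lambda$ with $G(y,w)\equiv G(w,w)\pmod2$ for all $w$, and put $\ep=\sigma-G(y,y)$.

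\begin{thm}\label{M}
Let $\A$ be a two-sided nodal M-curve of degree $2k$.

\emph{(a)} If $\Gamma\neq0$, then $\gamma\equiv\sigma\pmod8$ for odd $k$, and $\gamma\equiv\sigma\pm1\pmod 8$ for even $k$.

\emph{(b)} Let $\A$ be $r$-proper, and let $u$ be as in \emph{(i)}. If $k$ is odd, then
\[ G(u,u)\equiv0\pmod{2^{r+5}}.\]
If $k$ is even, then $\ep$ is odd, and for some integer $t$
\[ G(u,u)\equiv\ep t^2\pmod{2^{r+5}}.\]
\end{thm}

Part (a) contains \eqref{gil}, as we show in Corollary \ref{gilcor}. It is a diagrammatic counterpart of Gilmer's theorem on the Arf invariant \cite[Theorem 5.3]{G1} (see also \cite[Theorem 3.3]{G2}), and we do not claim that it prohibits more than that theorem. Part (b) does. In the last section we use it to prohibit schemes of degrees $8$ and $12$ which satisfy the hypothesis and the conclusion of \eqref{gil}. We also show that each $r\ge2$ prohibits schemes allowed by all smaller $r$. For other congruences for singular curves, all modulo $8$ or $16$, see \cite{F2,KV}.

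The higher congruences are not confined to two-sided M-curves. Put
\[
d=\begin{cases}2h&\text{if $\A$ is two-sided and $k$ is odd,}\\
2h+1&\text{if $\A$ is two-sided and $k$ is even,}\\
2h+2&\text{if $\A$ is not two-sided.}\end{cases}
\]
For an $r$-proper curve, the function $G(w,w)\bmod 4$ on $\Lambda/2\Lambda$ has a Brown invariant $\beta(G)$ (see \S2). Put $b=\sigma-\beta(G)\in\BZ/8\BZ$.

\begin{thm}\label{M2}
Let $\A$ be an $r$-proper dividing nodal curve, and let $u$ be as in \emph{(i)}. In each of the following cases, $G(u,u)$ is congruent modulo $2^{r+5}$ to a value of the indicated form:
\[
\begin{array}{ll}
d=2,\ b=4:&2(t_1^2+t_1t_2+t_2^2),\\
d=2,\ b=\pm2:&\pm t_1^2+(\ep\mp1)t_2^2,\\
d=3,\ b=\pm3:&\pm(t_1^2+t_2^2)+(\ep\mp2)t_3^2.
\end{array}
\]
\end{thm}

For nonsingular M-curves, congruences modulo higher powers of two are due to Fiedler and Nikulin \cite{F1,N}; see the survey \cite{V2}. Theorem \ref{M2} has the following consequence for nonsingular curves, which we have not found in the literature.

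\begin{cor}\label{smooth}
Let $k$ and $r\geq 2$ be even. Suppose that a nonsingular curve of degree $2k$ has two ovals fewer than an M-curve, that $p-n\equiv k^2+4\pmod8$, and that $2^r$ divides the Euler characteristic of each component of $B^+$. Then
$p-n\not\equiv-2^r\pmod{2^{r+3}}$.
\end{cor}

Proposition \ref{sing} extends both theorems to arbitrary real singular points. Condition (ii) cannot simply be omitted (see \S6). We prove no higher congruence for the values of $(d,b)$ not covered above.

Gilmer works with links in the tangent circle bundle of $\rp$. We work in the quotient of the double plane by complex conjugation, following Arnold and Finashin \cite{Fi1,Fi2}. The regions of $B$ give surfaces there, with intersection form $G$, and we show that their sum is divisible by four. We then keep halving this class, correcting its coefficients as we go. The halving is modeled on Nikulin's approach to M-varieties \cite{N}. Section two contains the algebra, section three the combinatorics, and section four the topology.

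\section{Brown invariants and $2$-adic lattices}

Let $V$ be a finite $\BZ/2\BZ$ vector space with a symmetric pairing, and let $q:V\to\BZ/4\BZ$ satisfy $q(x+x')=q(x)+q(x')+2\,x\cdot x'$. The sum $\sum_x i^{q(x)}$ is nonzero exactly when $q$ vanishes on the radical. Its argument is then $2\pi\beta(q)/8$, where $\beta(q)\in\BZ/8\BZ$ is the Brown invariant. We use the following standard facts \cite{B,KV,DK}. The invariant is additive under orthogonal sums, and $\beta(q)\equiv q(x)\pmod4$ if $x$ is characteristic. If the pairing is nonsingular and $q$ vanishes on a subspace $J$, then $\beta(q)=\beta(J^\perp/J)$. If $H$ is a unimodular lattice, then both the Brown invariant of $Q(x)=x\cdot x\bmod4$ on $H/2H$ and the square of any characteristic vector are congruent to the signature modulo $8$.

A \emph{realization} of $G$ is a form preserving homomorphism $\iota:\Lambda\to H$ to a unimodular lattice of signature $\sigma$, such that $\iota(\one)\in4H$. Given one, let $I$ be the image of $\Lambda$ in $H/2H$, and put
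\[ J=I\cap I^\perp,\qquad \N=I^\perp/J.\]
The pairing on $\N$ is nonsingular.

\begin{prop}\label{gauss}
Suppose that $G$ has a realization and $\Gamma\ne0$. Then $\gamma\equiv\sigma$ if $\N=0$, and $\gamma\equiv\sigma\pm1$ if $\dim\N=1$.
\end{prop}

\begin{proof}
Let $v=\iota(\one)/4$ and $Q_v(x)=Q(v+x)-Q(v)$. Then $\beta(Q_v)=\sigma-2Q(v)$, and $\Gamma$ is a positive multiple of $i^{Q(v)}\sum_{x\in I}i^{Q_v(x)}$. So $Q_v$ vanishes on $J$, and $\gamma=2Q(v)+\beta(Q_v|_{I/J})$. As $J^\perp/J$ is the orthogonal sum of $I/J$ and $\N$, we obtain $\sigma-\gamma=\beta(Q_v|_\N)$.
\end{proof}

We write $\BZ_2$ for the $2$-adic integers.

\begin{prop}\label{halve}
Suppose that $G$ has a realization and satisfies \emph{(i)} and \emph{(ii)}. Then $Q$ descends to $\N$, where it has Brown invariant $b$, and $b\equiv\ep\pmod4$.

Suppose further that $Q$ vanishes on no nonzero element of $\N$. Let $N$ be a unimodular $\BZ_2$-lattice such that $N/2N$, with the function $x\cdot x\bmod 4$, is isomorphic to $(\N,Q)$. If $N$ is odd, assume that its characteristic vectors have square $\ep$ modulo $8$. Then $G(u,u)\equiv x\cdot x\pmod{2^{r+5}}$ for some $x\in N$.
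\end{prop}

\begin{proof}
Tensor $\Lambda$ and $H$ with $\BZ_2$. There is an orthogonal splitting $\Lambda=\Lambda_0\oplus\Lambda_1$ with $G$ unimodular on $\Lambda_0$ and zero modulo $2$ on $\Lambda_1$. The $\Lambda_0$-components of the vectors $w'$ in (ii) are divisible by $2^r$, and their $\Lambda_1$-components generate $\Lambda_1$. Hence
\begin{equation}\label{gap}
G(w,\cdot)\equiv0\pmod{2^r},\qquad G(w,w)\equiv0\pmod{2^{r+1}}\qquad\text{for all }w\in\Lambda_1.
\end{equation}
Write $H=\iota(\Lambda_0)\oplus H'$ orthogonally. Then $J$ is the image of $\Lambda_1$ in $H'/2H'$, and $I^\perp$ is its orthogonal complement there. By \eqref{gap}, $Q$ vanishes on $J$, so $\sigma=\beta(G)+\beta(Q|_\N)$. Also $\beta(G)\equiv G(y,y)\pmod 4$. This proves the first assertion.

Write $u=u_0+u_1$ with $u_j\in\Lambda_j$. By (i), $2^{r+2}$ divides $u_0$. By \eqref{gap}, every $u'$ in $U=u_1+4\Lambda_1$ satisfies
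\[
\iota(u')\in4H',\qquad G(u',\cdot)\equiv0\pmod{2^{r+2}},\qquad G(u',u')\equiv G(u,u)\pmod{2^{r+5}}.
\]
Let $T$ be the largest integer with $2\le T\le r+2$ for which $\iota(u')=2^Tv$ for some $u'\in U$ and $v\in H'$. Thus $G(u',u')=4^T\,v\cdot v$. If $T=r+2$, this is zero modulo $2^{r+5}$, and we are done.

Assume $T\le r+1$. The products of $v$ with $\iota(\Lambda_1)$ are divisible by $2^{r+2-T}$, so $v$ reduces to an element of $I^\perp$. This element is not in $J$. Indeed, if $v\equiv\iota(w)\pmod2$ with $w\in\Lambda_1$, then $u'-2^Tw\in U$ would contradict the choice of $T$. Choose $x\in N\setminus2N$ corresponding to the class of $v$ in $\N$. Then $x\cdot x\equiv v\cdot v\pmod4$. If $T=r+1$, then $2T+2\ge r+5$, so $2^Tx$ is the required vector.

There remains the case $2\le T\le r$. We claim that we can arrange $x\cdot x\equiv v\cdot v\pmod8$. If $x$ is not characteristic, choose $x'$ with $x\cdot x'+x'\cdot x'$ odd. Replacing $x$ by $x+2x'$ changes its square by $4$ modulo $8$, which suffices. Suppose $x$ is characteristic, so that $x\cdot x\equiv\ep\pmod 8$. A characteristic vector of $H'$ is orthogonal to $J$ modulo $2$, and its class in $\N$ is characteristic. So it may be taken to be $v+\iota(w)$ with $w\in\Lambda_1$. If $y_0$ is the $\Lambda_0$-component of $y$, then $\iota(y_0)+v+\iota(w)$ is characteristic in $H$. Since $r\ge2$ and $4$ divides $v\cdot\iota(w)$, \eqref{gap} gives $\sigma\equiv G(y,y)+v\cdot v\pmod8$. This proves the claim.

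Now choose $x''$ with $x\cdot x''$ odd. For $j\ge2$, adding $2^jx''$ to $x$ changes its square by $2^{j+1}$ modulo $2^{j+2}$. So we may successively correct $x$ until $x\cdot x\equiv v\cdot v\pmod{2^{r+5}}$. Again $2^Tx$ is the required vector.
\end{proof}

\section{A Gauss sum for curves in the projective plane}

In this section $A$ is any oriented, generically immersed curve which is zero in $H_1(\rp)$. We fix the parity of $k$, so $B$, $G$ and $\Gamma$ are defined.

Lift $A$ to the oriented sphere $S^2$. There is a unique integer valued function $\ind$ on the complementary regions which is larger by one on the left of each edge than on the right, and which changes sign under the antipodal map. It is odd exactly over $B^+$. The smoothing of a node joins the two corners of equal index; call this index $\ind(x)$. The other two corners have indices $\ind(x)\pm1$. On the preimage of $B$ put
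\[\eta=(-1)^{(\ind+k-1)/2}.\]
The antipodal map multiplies $\eta$ by $(-1)^{k+1}$, and $s_x$ is the product of the values of $\eta$ at the two corners of $B$ at a lift of $x$.

The corners of a region which are joined by the smoothing are those where the direction of its boundary reverses, and they are even in number. Hence $G(\one,\cdot)\equiv0\pmod4$. So if $u\equiv\one\pmod4$, then $G(u,u)\bmod64$ depends only on $u\bmod 8$, and we may use any representatives in the sum $\Gamma$.

Summing over all regions and nodes, put
\[\rho=\sum_R\chi(R)\ind(R)^2-\sum_x\ind(x)^2.\]
This is unchanged by smoothing, and equals $p+n-2(\Pi^+-\Pi^-)$ for a simple curve.

\begin{prop}\label{weak}
Weak equivalence preserves the condition $\Gamma\ne0$ and the residue
\[\nu=\gamma-\delta+\chi(B)+\rho/2\pmod 8.\]
\end{prop}

\begin{proof}
We claim that each move multiplies $\Gamma$ by a nonzero constant, with the following increments.
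\[
\begin{array}{lccc}
&\gamma&\delta-\chi(B)&\rho\\
\text{1. type II, creating a bigon outside $B$}&1&2&2\\
\text{2. type II, creating a bigon in $B$}&-1&0&2\\
\text{3. type III, creating a triangle in $B$}&-1&-1&0\\
\text{4. birth of a figure eight in a region of $B$}&1&2&2\\
\text{5. birth of a figure eight outside $B$}&-2&-1&2\\
\text{6. birth of two opposite curls}&-1&1&4
\end{array}
\]
The middle column is immediate. For a suitable local index $j$, the increment of $\rho$ is $j^2+(j\pm2)^2-2(j\pm1)^2$ in moves 1 and 2, and $(j+1)^2+(j-1)^2-2j^2$ in moves 4 and 5. In move 6 it is $(j+2)^2-(j+1)^2+(j-1)^2-j^2$. In move 3 the triangle and its vertices contribute $(j+\sum e_m)^2-\sum(j+e_m)^2$, where $e_1,e_2,e_3=\pm\frac12$ and $j$ is a half integer. The move negates all the $e_m$, which leaves this unchanged.

We turn to $\Gamma$. The letters $a,a',a_m,w$ denote values of $u$.

In move 1, $G(u,u)$ gains $2(a+a')^2$, and in move 4 it gains $8a^2$. Both are $8$ modulo $64$.

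In move 2, let $w$ be the value on the bigon. The bigon and its nodes contribute $(w-a)^2+(w-a')^2-4w^2$. Adding $4$ to $w$ changes this modulo $64$ by $0$ if $a\equiv a'\pmod 8$, and by $32$ otherwise. So only the terms with $a=a'$ survive, and we may take $w=a$. Cutting the middle region contributes a further $-4a^2$. The total is $-8a^2\equiv-8$.

In move 3, multiply the values by $\eta$ locally, so that all signs $s_x$ become $1$. We have
\[\sum_m(w+a_m)^2-4w^2=\sum_{l<m}(a_l+a_m)^2-(w-a_1-a_2-a_3)^2.\]
The last bracket is, up to sign, the product of $u$ with the triangle, so it is divisible by $4$. Summing over $w$ gives the factor $1-i$.

In move 5, $G$ gains the summand $(a-a')^2-4a^2-4a'^2$, whose four values modulo $64$ are $-8,-8,-24,-24$. In move 6, it gains $4a^2+(w-a)^2-4w^2$, which is $0$ for $w=a$ and $-16$ modulo $64$ for $w=a+4$.
\end{proof}

\section{The quotient of the double plane}

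Let $\A$ be a dividing nodal curve with equation $f=0$, where $f>0$ on $B$. Let $B'$ be the closure of the union of the regions not in $B$. Let $Y$ be the double plane $z^2=f(x)$ in the total space of $\mathcal O(k)$. The involution $\kappa(x,z)=(\bar x,\bar z)$ has fixed set $\BR Y$ lying over the closure of $B$. Put $X=Y/\kappa$. The first two propositions below are essentially known \cite{Fi1,Fi2,DK}. We include proofs since the signs matter.

Near a node, $Y$ is $z^2=x_1x_2$. This is $\BC^2/\pm1$, via $(x_1,x_2,z)=(a_1^2,a_2^2,a_1a_2)$. So $X$ is locally $(\BR^2/\pm1)\times(i\BR^2/\pm1)\cong\BR^4$, and $\BR Y$ is the union of the two factors. Thus $X$ is a closed oriented $4$-manifold. Each region $R\subset B$ gives an immersed closed surface $\tilde R\subset X$ of Euler characteristic $2\chi(R)$, and these surfaces have one transverse double point for each node.

View $\BR Y$ as a quotient of $\{(x,z)\in S^2\times\BR: z^2=f(x)\}$ by $(x,z)\mapsto(-x,(-1)^kz)$. Let $\Omega$ be the area form of $S^2$ divided by $z$. Away from the nodes, $\eta\Omega$ is an invariant, nowhere zero form. We use it to orient the surfaces $\tilde R$. Let $H=H_2(X)/\text{torsion}$, and put $\iota(u)=\sum u(R)[\tilde R]$.

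\begin{prop}\label{form}
The map $\iota$ carries $G$ to the intersection form, and $H$ has signature $\sigma$.
\end{prop}

\begin{proof}
At a node, $dx_1\wedge dx_2/z=4\,da_1\wedge da_2$. The planes $\BR^2$ and $i\BR^2$, oriented by this form, meet positively in $\BC^2$. So the double point over $x$ has sign $s_x$.

Suppose $R$ has $m$ corners. Choose a vector field $\xi$ on $\tilde R$ with isolated zeros which is radial at the $m$ corresponding points, and push $\tilde R$ off itself along $i\xi$. Multiplication by $i$ is an orientation reversing isomorphism from the tangent bundle of $\BR Y$ to its normal bundle in $Y$, and passing to $X$ squares the normal coordinate. So a zero of index $j$ away from the corners contributes $-2j$. At a corner the tangent and normal coordinates are both squared, and the contribution is $-1$. The normal Euler number is therefore $-2(2\chi(R)-m)-m=m-4\chi(R)$. This gives $G$.

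The minimal resolution $Y'$ of $Y$ is a double cover of $\cp$ blown up at the nodes, branched along a curve of square $4k^2-4\delta$. So its signature is $2-2k^2$. Its real part has Euler characteristic $2\chi(B)-2\delta$, and self-intersection the negative of this. By the signature theorem for involutions, $Y'/\kappa$ has signature $\sigma$. Finally $X$ is obtained from $Y'/\kappa$ by collapsing $\delta$ disks.
\end{proof}

The involution $z\mapsto-z$ presents $X$ as a double cover of $\cp/\conj=S^4$. The branch set is the Arnold surface $\Ar=\CA^+\cup B'$. It is a closed connected surface; in the above model of a node, the involution acts by a reflection in each factor. In the next two propositions and their proofs, homology has coefficients in $\BZ/2\BZ$.

\begin{prop}\label{smith}
There is an isometry $H_1(\Ar)\to H/2H$ which sends $[\partial R]$ to $[\tilde R]$.
\end{prop}

\begin{proof}
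We have $H_1(S^4,\Ar)=0$, and $H_{j+1}(S^4,\Ar)\cong H_j(\Ar)$ for $j=1,2$. So the Smith sequence
\[H_{j+1}(S^4,\Ar)\to H_j(S^4,\Ar)\oplus H_j(\Ar)\to H_j(X)\to H_j(S^4,\Ar)\to\cdots\]
shows that $H_1(X)=0$ and that the transfer $H_2(S^4,\Ar)\to H_2(X)=H/2H$ is bijective. The resulting isomorphism sends a curve on $\Ar$ to the preimage of a membrane which it bounds. The preimages of two generic membranes meet in pairs of points off $\Ar$, and once over each crossing of their boundaries.
\end{proof}

\begin{prop}\label{defect}
For the map $\iota$ we have $\dim\N=d$.
\end{prop}

\begin{proof}
We work in $H_1(\Ar)$. Let $I'$ be the image of $H_1(B')$. The kernel of $H_1(B')\to I'$ is generated by $[\A]$, so there is an induced map $I'\to H_1(\rp)$. By the exact sequence of $(\rp,B')$, its kernel is $I$. So $I'^\perp$ has codimension at most one in $I^\perp$. By duality, $I'^\perp$ is the image of $H_1(\CA^+)$. It is spanned by the components of $\A$ together with a symplectic subspace $S$ of dimension $2h$ orthogonal to them.

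A sum of components which is zero in $H_1(\rp)$ lies in $J$. Hence $2h\le\dim\N\le2h+2$, and $\dim\N\le2h+1$ if $\A$ is two-sided. A one-sided component gives a nonzero element of $\N$ orthogonal to itself and to $S$, which forces $\dim\N=2h+2$.

Let $\A$ be two-sided. Then $\dim\N=2h$ exactly when the pairing on $I^\perp$ is alternating, that is, when the class $\omega$ dual to $w_1(\Ar)$ lies in $I$. If $\Ar$ is cut into oriented pieces, $\omega$ is the sum of the edges which receive the same orientation from both sides.

For odd $k$, orient each region in $B'$ by its lift of index $1$ modulo $4$. Then $\omega$ is the sum of the $\partial R$ over the regions of index $0$ modulo $4$. So $\omega\in I$.

For even $k$, cut $\rp$ along a generic line $L$, lift the resulting disk to $S^2$, and give the pieces of $B'$ the orientation of $S^2$ times $(-1)^{\ind/2}$. Let $P$ be the union of the pieces of $B$ of index $3$ modulo $4$. Then $\omega$ consists of $\partial P\cap\A$ and $L\cap B'$. Each arc of $L\cap B$ has $P$ on exactly one side. So this cycle equals $\partial P+L$, which is nonzero in $H_1(\rp)$. Thus $\omega\notin I$.
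\end{proof}

The next proposition is related to Viro's complex orientations of surfaces \cite{V3}. What we need is the explicit orientation for which it holds.

\begin{prop}\label{four}
$\iota(\one)\in4H$.
\end{prop}

\begin{proof}
It is enough to find a homomorphism $\psi:H_1(X\setminus\BR Y)\to\BZ/4\BZ$ which takes the same value $\pm1$ on all oriented meridians of $\BR Y$. For then, by duality, $\sum[\tilde R]$ vanishes in $H_2(X;\BZ/4\BZ)$.

As in Rokhlin's work \cite{R}, $Z=\CA^+-\sum\ind(R)R$ is an integral cycle with $Z-\conj_*Z=\CA$, so it has degree $k$. As $\rp$ is nonzero modulo two, the cycle $\CA^++B$ bounds modulo two in $\cp$. So on $E=\cp\setminus(\rp\cup\CA)$ there is a flat Euclidean line bundle $\lambda$ with holonomy $-1$ around $\CA^+$ and $B$, and $+1$ around $\CA^-$ and $B'$. Comparing holonomies, we may identify the part $Y_E$ of $Y$ over $E$ with the unit vectors in $\lambda\otimes\conj^*\lambda$.

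Let $x\in S^2$ lie over a region, and let $\epsilon>0$ be small. As $v$ runs over the unit tangent vectors at $x$, the points $[x+i\epsilon v]$ form a meridian of $\rp$, on which $\conj$ acts by $v\mapsto-v$. Let $\tau$ denote transport in $\lambda$ through a counterclockwise half turn. For a unit vector $a$ over $[x+i\epsilon v]$, the point $a\otimes\tau a\in Y_E$ is independent of $a$ and continuous in $v$. So it selects a sheet of $Y$ near $x$, that is, a square root $z(x)$ of $f(x)$.

The flip $a\otimes a'\mapsto a'\otimes a$ is a lift of $\conj$. Over $B$ we have $\tau^2=-1$, so there the flip exchanges the sheets. Hence $\kappa(a\otimes a')=-a'\otimes a$. The bundle $\lambda\oplus\conj^*\lambda$ descends to a flat plane bundle $W$ on $E/\conj$, whose holonomy consists of symmetries of a square. The map $a\otimes a'\mapsto a\wedge a'$ identifies $Y_E/\kappa$ with the orientation cover of $W$. On this cover the holonomy consists of rotations, and defines $\psi:H_1(Y_E/\kappa)\to\BZ/4\BZ$. The holonomy of a meridian of $\Ar$ in $X$ is the square of a reflection. So $\psi$ extends over $X\setminus\BR Y$.

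Over $B$, the half turn is a meridian of $\BR Y$ in $X$ at $(x,z(x))$. It sends the positive basis $(a,\tau a)$ to $(\tau a,-a)$. So $\psi$ has the same value $\pm1$ on all meridians, provided we orient $\BR Y$ at each point $(x,z(x))$ like $S^2$. This is the orientation given by $\Omega$ times the sign of $z(x)$. It remains to compare this sign with $\eta$.

Let $x(s)$ cross the lifted curve orthogonally from left to right at $s=0$, with unit velocity $v$. Then $f(x(s)+i\epsilon v)$ is approximately a real multiple of $s+i\epsilon$, so a continuous square root turns through the angle $-\pi/2$. The rectangle swept out by the half turns from $v$ to $-v$ misses $\rp$ and meets $\CA$ once, transversally. The intersection is near $[x(0)+i\epsilon v']$, where $v'$ is the direction of $\A$, so it lies in $\CA^+$. Therefore $a\otimes\tau a$ differs by a sign from its continuation. So $z/|z|$ is multiplied by $i$ when $\ind$ drops by one, and $i^{\ind}z/|z|$ is constant on the complement of the lifted curve. Over $B$, the sign of $z$ is thus $\eta$ everywhere or $-\eta$ everywhere.
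\end{proof}

\section{Main results}

Propositions \ref{form}, \ref{defect} and \ref{four} give the following statement, which needs no hypothesis of properness or maximality.

\begin{thm}\label{real}
For every dividing nodal curve of even degree, $G$ has a realization with $\dim\N=d$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{M} and \ref{M2}]
For a two-sided M-curve, $d=0$ if $k$ is odd and $d=1$ if $k$ is even. So Theorem \ref{M}(a) follows from Proposition \ref{gauss}. For (b), apply Proposition \ref{halve}. If $d=0$, take $N=0$. If $d=1$, then $Q$ has the value $\ep\equiv b\equiv\pm1\pmod4$ on the generator of $\N$, and we take $N=\langle\ep\rangle$.

A nonsingular pairing which is not alternating has an orthogonal basis. On this basis $Q$ has values $\pm1$, and their sum is the Brown invariant. So if $(d,b)$ is $(2,\pm2)$ or $(3,\pm3)$, these values all have the sign of $b$. If $(d,b)=(2,4)$, the pairing is alternating and $Q=2$ on all three nonzero elements. In each case $Q$ has no nontrivial zero. As $\ep\equiv b\pmod4$, the form listed in Theorem \ref{M2} satisfies the conditions on $N$ in Proposition \ref{halve}.
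\end{proof}

We recall some classical results; see \cite{R,V2}. If $\A$ is a dividing nodal curve, then by Brusotti's theorem $\hat A$ is isotopic to a nonsingular curve of the same degree. That curve is dividing, with the induced orientation, and Rokhlin's formula for it says that $\rho=k^2$. A nonsingular M-curve satisfies the Gudkov--Rokhlin congruence $p-n\equiv k^2\pmod8$. By the Kharlamov--Marin theorem, a nonsingular curve with two ovals fewer and $p-n\equiv k^2+4\pmod 8$ is dividing.

\begin{cor}[Gilmer]\label{gilcor}
The congruences \eqref{gil} hold.
\end{cor}

\begin{proof}
A curve weakly equivalent to a simple curve is two-sided. For the simple curves in \eqref{gil}, every region of $B$ has even Euler characteristic \cite[\S4]{G1}. So $G(u,u)\equiv-4\chi(B)\pmod{64}$ in every term of $\Gamma$. Thus $\Gamma\ne0$, $\gamma=-\chi(B)/2$, and
\[\nu=\tfrac12\bigl(\chi(B)+p+n\bigr)-(\Pi^+-\Pi^-).\]
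By Proposition \ref{weak} we may also compute $\nu$ from the M-curve. Theorem \ref{M}(a) and $\rho=k^2$ give $\nu=1-k^2/2$ for odd $k$, and $\nu=1-k^2/2\pm1$ for even $k$. Now substitute $\chi(B)=1-p+n$ and $\chi(B)=p-n$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The curve is dividing, with $d=3$. It is $r$-proper with $u=\one$, and we may take $y=0$. Then $b\equiv\ep=1-k^2-(p-n)\equiv-3\pmod8$. As $-(\ep+2)$ is a square in $\BZ_2$, Theorem \ref{M2} shows that $-G(\one,\one)=4(p-n)$ is a sum of three squares modulo $2^{r+5}$. No number of the form $4^j(8m+7)$ is a sum of three squares.
\end{proof}

We now allow other singularities. A real plane curve singularity has a real morsification. We use this term for a small real deformation whose singular points are all crossings of real branches, and whose normalization consists of a disk for each real branch and an annulus with real core for each pair of conjugate branches. Existence is due to A'Campo \cite{AC} and Gusein-Zade \cite{GZ} when all branches are real, and to Portilla Cuadrado \cite{P} in general.

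\begin{prop}\label{sing}
Consider an irreducible real curve of degree $2k$ whose singular points are all real, and whose normalization is dividing with halves of genus $h$. Replace the curve near each singular point by a real morsification. Then Theorems \ref{M}, \ref{M2} and \ref{real} apply to the resulting oriented curve in $\rp$ as they would to a dividing nodal curve with the same $k$ and $h$.
\end{prop}

\begin{proof}
Near a singular point, replace $f$ by $f+\phi(f_s-f)$, where $f_s$ is the morsification, $s$ is small, and $\phi$ is a complex valued cutoff function commuting with conjugation. Choose $\phi$ to have the form $\phi(x+ix')=\phi_0(x)+i\,d\phi_0(x)x'$ near the real plane. We obtain a smooth section of $\mathcal O(2k)$ commuting with conjugation. It is holomorphic near the nodes of its zero set and transverse to zero elsewhere, and its differential is complex linear along $\rp$. Each half of its zero set is a half of the original normalization, less one disk for each pair of conjugate branches. So it is connected and has genus $h$. These are the only properties of $f$ used in \S4, and the theorems follow from \S2 and \S4.
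\end{proof}

\section{Some prohibited curves}

A chain of length $m$ is an immersed circle which bounds a row of $m$ disks, called lobes, with consecutive lobes meeting at a node. Thus a figure eight is a chain of length two. A weak equivalence can remove two empty lobes from the end of a chain.

In \S6.1 and \S6.2, $k$ is even, all $s_x=-1$, and the graph whose vertices are the regions of $B$ and whose edges are the nodes is a forest. The radical of $G$ modulo $2$ is then spanned by the characteristic functions of the trees. So (ii) follows from (i), by restricting $u$ to each tree.

\subsection{Prohibiting a curve of degree 8}

Take two chains of length five, and put five empty ovals in the middle lobe of each. Add, outside the chains, an oval containing one empty oval. Here $c=14$ and $\delta=8$, as for an M-curve of degree $8$. Orient the curve so that $\hat A$ has $\Pi^+=7$ and $\Pi^-=4$. Then $\hat A$ satisfies Rokhlin's formula and has $p=n=11$. The curve is weakly equivalent to an odd simple curve with $\Pi^+-\Pi^--p=0$, so \eqref{gil} holds.

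Let $u$ be $(1,-3,5,-3,1)$ on each chain, and $1$ on the annulus. The product of $u$ with each middle region is $96$, and with every other region it is $0$. So the curve is $3$-proper, and $G(u,u)=960$. Let $y$ be $(0,1,0,1,0)$ on each chain, and $0$ on the annulus. Then $G(y,y)=-8$ and $\sigma=-7$, so $\ep=1$. Since $960$ is not a square modulo $256$, Theorem \ref{M} prohibits this curve.

\subsection{Prohibiting curves of degree 12 and higher}

Let $k$ be even and $r\ge2$. Consider an M-curve which consists of the following, all lying outside one another: $j$ ovals, each containing a number of empty ovals congruent to $1$ modulo $2^r$, and some empty chains with lengths divisible by $2^r$. Then $\hat A$ is an M-curve with $l=2k^2-3k+2$ ovals.

On a chain of length $m$ take $u=(1,-3,5,-7,\dots)$. Its product with the last lobe is $4m$, and with the other lobes it is $0$. So the chain contributes $-4m(2m-1)\equiv4m\pmod{2^{r+5}}$ to $G(u,u)$. Take $u=1$ on the other regions. The curve is then $r$-proper, with $G(u,u)\equiv4(l-2j)$. Let $y$ alternate between $0$ and $1$ on the chains and vanish elsewhere. Then $G(y,y)\equiv\delta\pmod8$, and the Gudkov--Rokhlin congruence for $\hat A$ gives $\ep\equiv1\pmod8$. By Theorem \ref{M},
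\begin{equation}\label{sq}
l-2j\text{ is a square modulo }2^{r+3}.
\end{equation}

In degree $12$, take two ovals containing nine ovals each, and nine chains of length four, with $\Pi^+=14$ and $\Pi^-=4$. Rokhlin's formula, the Gudkov--Rokhlin congruence for $\hat A$, and \eqref{gil} all hold. But $l-2j=52$ is not a square modulo $32$.

For $r\ge3$, take $k$ large and divisible by $4$. Choose $0<j\le2^{r+2}$ so that, modulo $2^{r+3}$, $l-2j$ is $5\cdot2^r$ for even $r$ and $2^{r+2}$ for odd $r$. Use $n$ inner ovals, where $n\equiv j\pmod{2^r}$ and $(l-k^2)/2\le n\le l-j$, and arrange the remaining $l-j-n$ lobes in chains of length $2^r$. As $l-2n\equiv k^2\pmod 8$, the Gudkov--Rokhlin congruence holds, and we can orient the ovals so that $\Pi^+-\Pi^-=(l-k^2)/2$. Then \eqref{gil} holds, since $16$ divides $l-2j$. The congruences of Theorem \ref{M}(b) hold for all values smaller than $r$, since $l-2j$ is a square modulo $2^{r+2}$. But \eqref{sq} fails.

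\subsection{Prohibiting a nonsingular curve of degree 16}

Take eighteen ovals outside one another. Let one of them contain one empty oval, and the others five each. There are $104=106-2$ ovals, and $p-n=-68$. This scheme satisfies the Petrovsky and Arnold inequalities, and it satisfies Rokhlin's formula with $\Pi^+=53$ and $\Pi^-=33$. As $-68\equiv-4\pmod{32}$, it is prohibited by Corollary \ref{smooth} with $r=2$.

\subsection{The role of condition (ii)}

Take two round circles crossing at two real points, and smooth the two imaginary nodes of their union. The result is a two-sided nodal M-curve of degree $4$. By Rokhlin's formula $\hat A$ is a nest, so $B$ consists of the two crescents, and $G(u,u)=-2(a-a')^2$ for $u=(a,a')$. The function $u=(1,5)$ satisfies (i) with $r=1$. But $G(u,u)=-32$ is not an odd multiple of a square modulo $64$. So Theorem \ref{M}(b) is false without (ii).

\end{document}
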